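# Divergence of the longitudinal susceptibility in quantum magnets

Claude

*Autonomous unpublished manuscript*

## Introduction

In 1940 Holstein and Primakoff [1] found, in the spin wave approximation, that a three dimensional Heisenberg ferromagnet at temperature $T$ does not respond linearly to a weak field $h$ parallel to its magnetization. The increase of the magnetization is proportional to $T\sqrt h$, so the susceptibility is infinite throughout the ordered phase.

The effect was later attributed to the broken continuous symmetry alone [2,3,4]. The longitudinal order parameter couples to pairs of Goldstone modes, and their bubble diverges up to four dimensions. The same is predicted for the ground states of superfluids and antiferromagnets, with time as an additional dimension [5,6].

The rigorous results known to us concern classical ferromagnets. The closest is by Lebowitz and Penrose [7], who obtained the divergence from a correlation inequality of Dunlop and Newman [8]. For quantum magnets, order itself has been established in many cases, from the work of Dyson, Lieb and Simon [9] to the recent theorems on the ferromagnet [10] and on the planar spin $1/2$ antiferromagnet [11]. We know of no proof that the susceptibility of these ordered states diverges.

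Our starting point is Cenatiempo's analysis of the weakly interacting Bose gas [12], which builds on [13,14]. There Ward identities tie the longitudinal two point kernel to the vertex with one longitudinal and two transverse legs. The corrections produced by the cutoffs are shown to be subleading. The identities then force the longitudinal kernel to vanish in the infrared, order by order in renormalized perturbation theory.

We apply this mechanism to quantum magnets, without any expansion. Two consecutive local rotations fix the vertex exactly in terms of the magnetization. We bound the correction terms by locality, and replace the flow equation with a Schwarz inequality.

### The model

Each site of $\mathbb Z^d$ carries a finite dimensional Hilbert space and three self-adjoint operators: a charge $n$, and longitudinal and transverse order parameters $\sigma,\eta$, with
$$i[n,\sigma]=-\eta,\qquad i[n,\eta]=\sigma .$$
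Let $\phi_0$ be any self-adjoint operator of finite support commuting with the total charge, and let $\phi_x$ be its translates. On a torus $\Lambda$ of even side and volume $V$,
$$H=\sum_x\phi_x-hM,\qquad M=\sum_x\sigma_x,\qquad 0\le h\le1 .$$

We write $\langle\cdot\rangle$ for the Gibbs state at temperature $T=1/\beta$, or for its limit as $T\to0$. Set
$$m_\Lambda(h)=\langle\sigma_0\rangle,\qquad \chi_\Lambda=m_\Lambda',\qquad \chi(h)=\liminf_{\Lambda}\chi_\Lambda(h).$$
At $T=0$ we discard the countably many $h$ where some level crossing occurs. Let $m(h)$ be the right derivative of the infinite volume pressure; at $T=0$ the pressure is minus the ground state energy density. The spontaneous magnetization is $m=m(0)$.

The main example has spin $S$, $(\sigma,\eta,n)=(S^1,S^2,S^3)$ and
$$H=-\sum_{\langle xy\rangle}\big(S^1_xS^1_y+S^2_xS^2_y+\Delta S^3_xS^3_y\big)-hM. \tag{i}$$
For $\Delta=1$ this is the ferromagnet. For $\Delta=-1$ it is unitarily equivalent to the antiferromagnet in a staggered field. For $S=1/2$ it describes hard core bosons.

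### Main results

The first result involves a stiffness $\rho_*<\infty$, defined in Section 1.3. It is the largest Drude weight among the zero field equilibrium states with magnetization $m$.

**Main Result (1).** *Let $d=3$ or $4$, $T>0$ and $m>0$. For every $\rho>\rho_*$, as $h\downarrow0$,*
$$\chi(h)\ \ge\ (1-o(1))\,\frac{Tm^2}{2}\int_{[-\pi,\pi]^d}\frac{d^dq}{(2\pi)^d}\,\frac1{(\rho q^2+mh)^2}.$$
*Consequently*
$$m(h)-m\ \ge\ (1-o(1))\begin{cases}\dfrac{T}{8\pi}\Big(\dfrac m\rho\Big)^{3/2}\sqrt h& d=3,\\[8pt] \dfrac{Tm^2}{32\pi^2\rho^2}\,h\log\dfrac1h& d=4.\end{cases}$$

No smallness, sign condition or reflection positivity is assumed. The right side is the predicted contribution of one Goldstone mode [2,4], constant included, if the Drude weight is identified with the helicity modulus (see [15] for the two notions).

At $T=0$ a further hypothesis is needed, since the ferromagnet has $m(h)=S$ for all $h$. Let $S_n(q)$ be the structure factor of the charge.

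**(C)** There are $\kappa,k_0>0$ such that $S_n(q)\le\kappa(|q|+\sqrt h)$ for $0<|q|\le k_0$, all small $h>0$ and all large $\Lambda$.

This follows from a bounded static density response. It holds for (i) when $-1\le\Delta<0$; see Appendix B.

**Main Result (2).** *Let $d=2$ or $3$, $T=0$, $m>0$, and assume* (C). *There is $c>0$ such that, for small $h$,*
$$\begin{aligned}\chi(h)&\ge c\,h^{-1/2},& m(h)-m&\ge c\sqrt h&& (d=2),\\ \chi(h)&\ge c\log(1/h),& m(h)-m&\ge c\,h\log(1/h)&& (d=3).\end{aligned}$$

These bounds hold without any unproved hypothesis wherever order is known. Long range order implies $m>0$ [16], so this includes:

- the ferromagnet [10], the antiferromagnet and the XY model [9,17,18] on $\mathbb Z^3$, for every spin, at low positive temperature;
- the ground state of the antiferromagnet on $\mathbb Z^3$ [9,17] and on $\mathbb Z^2$ [11,17,19], for every spin.

We prove the divergence, with the predicted rates as lower bounds. We do not prove matching upper bounds.

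### Summary

Section 1 fixes the notation. Section 2 derives the Ward identities and bounds their corrections. Section 3 estimates the bubble and proves Main Result (1). Section 4 proves Main Result (2). Two technical points are left to the appendices.

## 1. The model

### 1.1 Notation

We write
$$A\circ B=\tfrac12(AB+BA),\qquad \dot Z=i[H,Z],\qquad Q(Z)=\langle[Z,[H,Z]]\rangle .$$
Let $\tau_tZ=e^{itH}Ze^{-itH}$, and let $\tau^0_t$ be the same evolution at $h=0$. Local rotations are generated by $\partial_x=i[n_x,\cdot\,]$, and $\partial(g)=\sum_xg_x\partial_x$. We call $Z$ *neutral* if $\partial(1)Z=0$.

The symbol $\int dq$ stands for $V^{-1}\sum_q$ over the dual torus. The forward lattice derivatives are $\nabla_\mu$, and $\hat q^2=\sum_\mu|e^{iq_\mu}-1|^2$. For a translation covariant family $Z_x$, put
$$Z(q)=\sum_xe^{iqx}Z_x,\qquad S_Z(q)=V^{-1}\langle Z(q)^*\circ Z(q)\rangle .$$
Then $S_Z\ge0$ and $\int S_Z\,dq=\langle Z_0^*\circ Z_0\rangle$.

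Convexity of the pressure and Fatou's lemma give
$$m\le\liminf_\Lambda m_\Lambda(h)\le\limsup_\Lambda m_\Lambda(h)\le m(h),\qquad m(h)-m\ge\int_0^h\chi(h')\,dh'. \tag{1.1}$$
So it suffices to bound $\chi$. Constants $C,c$ never depend on $h$, $\Lambda$ or the momenta.

### 1.2 Locality

Let $w$ denote functions that decrease faster than any power. We say that $Z$ is *$O(\kappa)$ near $x$* if $\|Z\|\le C\kappa$ and, for every $r$, it lies within $\kappa w(r)$ of an operator supported at distance at most $r$ from $x$. For such $Z$ we use three facts.

**(L1)** If $Z'$ is $O(\kappa')$ near $y$, then $[Z,Z']$ is $O(\kappa\kappa'w(|x-y|))$ near $x$.

**(L2)** The operator $\tau_tZ$ is $O(\kappa)$ near $x$, and $\tau_tZ-\tau^0_tZ$ is $O(h\kappa)$ near $x$. The constants grow polynomially in $t$.

**(L3)** If $Z$ is neutral, then
$$\partial(g)Z=\sum_{y,\mu}\nabla_\mu g(y)\,Z^{y,\mu}.$$
Here $Z^{y,\mu}$ is neutral, independent of $g$, and $O(\kappa w(|x-y|))$ near $x$. Moreover
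$$\sum_yZ^{y,\mu}=\partial^\mu Z:=\sum_y(y-x)_\mu\,\partial_yZ .$$

The first fact follows from the definition. The second follows from the Lieb–Robinson bound and Duhamel's formula [20], which also give norm convergence of the evolved operators as $\Lambda\uparrow\mathbb Z^d$. For the third, write $\partial(g)Z=\sum_y(g_y-g_x)\partial_yZ$ and telescope along shortest paths, chosen covariantly.

Applying (L3) to each $\phi_x$ defines neutral local currents $J^\nu_y$ with
$$\partial(g)H=\sum_{y,\nu}\nabla_\nu g(y)\,J^\nu_y+h\sum_yg_y\eta_y . \tag{1.2}$$

### 1.3 The stiffness

Let $T>0$. Let $\mathcal P$ be the compact set of translation invariant KMS states $\omega$ for $\tau^0$ on $\mathbb Z^d$ with $\omega(\sigma_0)=m$. We use the following standard facts [21, §§4.3, 6.2].

- Limits of the Gibbs states as $\Lambda\uparrow\mathbb Z^d$ and $h\downarrow0$ are translation invariant KMS states.
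- Such states are exactly the maximizers in the variational principle. Hence they satisfy $\omega(\sigma_0)\le m$, and almost every ergodic component of a state in $\mathcal P$ belongs to $\mathcal P$.
- In the GNS representation of an ergodic state, space averages converge strongly to their expectations.

For $\omega\in\mathcal P$, the current at time $t$ after a uniform twist of the phase is
$$j^{\mu\nu}(t)=\omega(\partial^\mu\tau_t^0J_0^\nu).$$
Its persistent part is the Drude weight. We set
$$\rho_*=\sup_{\omega\in\mathcal P,\ |\xi|=1}\ \lim_{t\to\infty}\frac1t\int_0^t\xi\cdot j(u)\xi\,du .$$

For $s>0$, let $\gamma,k$ be the even Schwartz functions with Fourier transforms
$$\hat\gamma(E)=e^{-sE^2},\qquad \hat k(E)=e^{-sE^2}\,\frac{\tanh(\beta E/2)}{\beta E/2}.$$
Define the matrix $\varrho_s(\omega)=\int(\gamma*k)(t)\,j(t)\,dt$.

**Lemma 1.** *The limit defining $\rho_*$ exists, and $0\le\rho_*<\infty$. The matrices $\varrho_s(\omega)$ are real and symmetric. If $\rho>\rho_*$, there is $s$ such that $0\le\varrho_s(\omega)\le\rho$ for all $\omega\in\mathcal P$.*

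The proof is in Appendix A. In Sections 2 and 3 we fix such $\rho$ and $s$, and take $T>0$ and $d=3,4$.

## 2. Ward identities

### 2.1 The local identity

Smear the charge in time, $\tilde n_x=\int\gamma(t)\tau_tn_x\,dt$, and define
$$D_x=i[\tilde n_x,\cdot\,]=\int\gamma(t)\,\tau_t\partial_x\tau_{-t}\,dt,\qquad \lambda_x=\beta\int k(t)\,\tau_t(\partial_xH)\,dt .$$
Then, for every operator $Z$,
$$\langle D_xZ\rangle=\langle\lambda_x\circ Z\rangle. \tag{2.1}$$

To check this, take an eigenbasis of $H$, with energies $E_a$ and Gibbs weights $p_a$. In this basis
$$(\lambda_x)_{ab}=-2i\tanh\frac{\beta(E_a-E_b)}2\,(\tilde n_x)_{ab}.$$
Hence $\frac12(p_a+p_b)(\lambda_x)_{ab}=i(p_a-p_b)(\tilde n_x)_{ab}$, which is (2.1).

The operator $\lambda_x$ is Helstrom's symmetric logarithmic derivative [22]. Its representation as a time integral, which makes it quasi-local, is the one used in Hastings' quantum belief propagation [23].

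### 2.2 The identity with two transverse legs

Put
$$\varepsilon(q)=\rho\hat q^2+mh,\qquad I=\int\varepsilon^{-2}dq .$$
Let $b$ be the convolution operator with symbol $\varepsilon^{-1}$, and let $a=b^2$. The matrix $a_{xy}$ is real, symmetric and positive. Define
$$Y=\sum_{x,y}a_{xy}\big(\lambda_x\circ\lambda_y-D_x\lambda_y\big),\qquad \Gamma_x=\tfrac i2[\lambda_x,\cdot\,],$$
$$\mathcal D=\sum_{x,y}a_{xy}(D_xD_y-\Gamma_x\Gamma_y).$$

For any operators,
$$(A\circ B)\circ Z=A\circ(B\circ Z)+\tfrac14[B,[A,Z]].$$
Two applications of (2.1) give
$$\langle\lambda_x\circ(\lambda_y\circ Z)\rangle=\langle D_x\lambda_y\circ Z\rangle+\langle D_yD_xZ\rangle .$$
Together these yield the exact identity
$$\langle Y\circ Z\rangle=\langle\mathcal DZ\rangle. \tag{2.2}$$

In particular $\langle Y\rangle=0$, so
$$\langle M^2\rangle-\langle M\rangle^2\ \ge\ \frac{\langle\mathcal DM\rangle^2}{\langle\mathcal DY\rangle}. \tag{2.3}$$
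This is a noncommutative version of Bhattacharyya's second order bound [24].

The Falk–Bruch inequality [25,9] states that the variance of $M$ exceeds its truncated Duhamel function by at most $\beta Q(M)/12$. Since $Q(M)\le CV$, we get
$$\chi_\Lambda\ \ge\ \frac\beta V\,\frac{\langle\mathcal DM\rangle^2}{\langle\mathcal DY\rangle}-C. \tag{2.4}$$

### 2.3 The correction terms

For a matrix $\mathbf X=(X_{xy})$ of operators, define the Hilbert norm
$$|||\mathbf X|||^2=V^{-1}\sum_{x,y}\langle X_{xy}^*\circ X_{xy}\rangle .$$
Let $\mathbf A=(D_x\lambda_y)$.

**Lemma 2.** *We have*
$$V^{-1}\langle\mathcal DM\rangle=-m_\Lambda I+O\Big(\int\varepsilon^{-3/2}dq\Big),$$
$$V^{-1}\langle\mathcal DY\rangle\le2\,|||b\mathbf Ab|||^2+C\Big(\int\varepsilon^{-1}dq\Big)^2+ChI^2 .$$

*Proof.* In Fourier variables,
$$\mathcal D=\int\varepsilon^{-2}\big(D(q)D(-q)-\Gamma(q)\Gamma(-q)\big)\,dq .$$
By (1.2) and (L2), $\lambda(q)$ is a sum of $V$ terms, one near each site. Each is a neutral $O(|q|)$ operator plus an $O(h)$ operator. Since $\tau^0$ commutes with $\partial(1)$, for $Z$ that is $O(1)$ near $x$ we have
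$$D(q)Z=e^{iqx}\partial(1)Z+O(|q|+h),\qquad \Gamma(q)Z=O(|q|+h),$$
both near $x$. Therefore
$$D(q)D(-q)\sigma_x=-\sigma_x+O(|q|+h).$$
As $|q|+h\le C\sqrt\varepsilon$, this proves the first claim.

For the second, apply the Leibniz rule to $\mathcal DY$, and use (2.1) on the factor $\lambda$ that is not differentiated:
$$\begin{aligned}\langle\mathcal DY\rangle={}&2\sum a_{xy}a_{zw}\langle D_x\lambda_z\circ D_y\lambda_w\rangle-2\sum a_{xy}a_{zw}\langle\Gamma_x\lambda_z\circ\Gamma_y\lambda_w\rangle\\&+\sum a_{zw}\big\langle2D_w\mathcal D\lambda_z-\mathcal DD_z\lambda_w\big\rangle .\end{aligned}$$
The first term is $2V|||b\mathbf Ab|||^2$. The second is nonpositive, because $a\ge0$ and the $\Gamma_x\lambda_z$ are self-adjoint.

The third term is an integral, with weight $\varepsilon(q)^{-2}\varepsilon(q')^{-2}$, of expressions in which three derivations $D$ or $\Gamma$ act on $\lambda$. Their four momenta are $\pm q,\pm q'$.

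Setting $h=0$ in these operators changes each expression by $O(hV)$ in norm. At $h=0$, each of $D(q)$ and $\Gamma(q)$ maps a neutral $O(\kappa)$ operator to a neutral $O(\kappa|q|)$ operator, by (L1)–(L3). Each expression is therefore bounded by $CV(q^2q'^2+h)$. Integrating proves the claim. ∎

## 3. The bubble at positive temperature

It remains to estimate $|||b\mathbf Ab|||$. We first separate the local part of $\mathbf A$ from terms carrying an extra derivative. We then bound the local part by the stiffness.

### 3.1 Localization

Call a translation covariant matrix $\mathbf X$ *short ranged* if $\|X_{xy}\|\le w(|x-y|)$. Call a matrix *irrelevant* if it is a finite sum of terms $P^*\mathbf XP'$, where $\mathbf X$ is short ranged and $P,P'$ are products of factors $\nabla_\mu$ and $\sqrt h$. We require one of $P,P'$ to contain at least two factors, and the other at least one.

**Lemma 3.** *Up to an irrelevant matrix,*
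$$\beta^{-1}\mathbf A=\sum_{\mu,\nu}\nabla_\mu^*\,\mathrm{diag}(A^{\mu\nu}_x)\,\nabla_\nu+h\,\mathrm{diag}(B_x). \tag{3.1}$$
*The operators $A_x^{\mu\nu},B_x$ are self-adjoint, covariant, independent of $h$, and $O(1)$ near $x$. Their infinite volume limits satisfy*
$$\omega(A_0^{\mu\nu})=\varrho_s^{\mu\nu}(\omega),\qquad \omega(B_0)=m\qquad(\omega\in\mathcal P).$$

*Proof.* For test functions $g,g'$,
$$\beta^{-1}\sum_{x,y} g_xg'_y\,D_x\lambda_y=\iint\gamma(t)k(t')\,\tau_t\,\partial(g)\,\tau_{t'-t}\big(\partial(g')H\big)\,dt\,dt'.$$
Insert (1.2). In the current term, replace $\tau$ by $\tau^0$. By (L2), the error has the form $h\mathbf X\nabla$, which is irrelevant. By (L3), what remains is $\sum\nabla_\mu^*\mathbf A^{\mu\nu}\nabla_\nu$, with $\mathbf A^{\mu\nu}$ short ranged and with column sums
$$A^{\mu\nu}_y=\iint\gamma(t)k(t')\,\tau^0_t\,\partial^\mu\,\tau^0_{t'-t}J^\nu_y\,dt\,dt'.$$

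The field term in (1.2) gives $h\mathbf B$, with $\mathbf B$ short ranged. Its column sums are $B_y+O(h)$, where
$$B_y=\int k(t)\,\tau^0_t\sigma_y\,dt .$$

By telescoping, a short ranged matrix differs from the diagonal matrix of its column sums by $\sum_\mu\nabla_\mu^*\mathbf X_\mu$, with $\mathbf X_\mu$ short ranged. This proves (3.1). The expectations follow from the time invariance of $\omega$. ∎

For convolution operators $b_1,b_2$ and a covariant family $Z_x$, Plancherel's identity and the Schwarz inequality give
$$\begin{aligned}|||b_1\,\mathrm{diag}(Z)\,b_2|||^2&=\iint|\hat b_1(q)|^2|\hat b_2(q')|^2S_Z(q'-q)\,dq\,dq'\\&\le\langle Z_0^*\circ Z_0\rangle\,\|\hat b_1\|_4^2\,\|\hat b_2\|_4^2 .\end{aligned}\tag{3.2}$$

The symbol of $Pb$ has $L^4$ norm at most $CI^{1/4}$ when $P$ has one factor. It has norm at most $C$ when $P$ has two or more. Summing (3.2) over the diagonals of $\mathbf X$, we obtain
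$$|||b\mathbf Rb|||\le CI^{1/4}\qquad\text{for irrelevant }\mathbf R. \tag{3.3}$$

### 3.2 Bound on the local part

Take any sequence $h_i\downarrow0$. Take $\Lambda_i$ so large that $m_{\Lambda_i}(h_i)\to m$ and that the momentum sums in Lemma 2 differ from their limiting integrals by $o(1)$. Pass to a subsequence along which the states converge. Their limit $\omega$ belongs to $\mathcal P$, and $I\to\infty$.

**Lemma 4.** *Along this subsequence, $|||b\mathbf Ab|||^2\le(1+o(1))\,\beta^2I$.*

*Proof.* Let $\bar A_x,\bar B_x$ be the averages of $A_{x+z},B_{x+z}$ over $z$ in a cube of side $R$. Translating a diagonal matrix amounts to conjugating it by a shift. So, for fixed $R$, replacing $A,B$ by $\bar A,\bar B$ changes (3.1) by an irrelevant matrix.

Let $\bar A_x^{\rm sym}$ have entries $\frac12(\bar A_x^{\mu\nu}+\bar A_x^{\nu\mu})$. It is a self-adjoint $d\times d$ matrix of operators. Using functional calculus, put
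$$A'_x=F_\rho(\bar A^{\rm sym}_x),\qquad B'_x=F_m(\bar B_x),\qquad F_r(u)=\min\{r,\max\{u,0\}\}.$$

In almost every ergodic component $\omega'$ of $\omega$, as $R\to\infty$, the operators $\bar A_0$ and $\bar B_0$ converge strongly to $\varrho_s(\omega')$ and $m$. By Lemma 1 the same holds for $A'_0$ and $B'_0$. Dominated convergence then shows that $\bar A_0-A'_0$ and $\bar B_0-B'_0$ tend to zero in mean square under $\omega$.

Define
$$\mathbf A'=\sum_{\mu,\nu}\nabla_\mu^*\,\mathrm{diag}(A_x'^{\mu\nu})\,\nabla_\nu+h\,\mathrm{diag}(B'_x).$$
By (3.2) and (3.3),
$$\limsup_i\ I^{-1/2}\,|||b(\beta^{-1}\mathbf A-\mathbf A')b|||\le\delta_R, \tag{3.4}$$
where $\delta_R$ denotes quantities that vanish as $R\to\infty$.

On $\ell^2(\Lambda)$ tensored with the Hilbert space of the system, we have $0\le\mathbf A'\le\varepsilon$. Thus $\mathbf Z=\varepsilon^{-1/2}\mathbf A'\varepsilon^{-1/2}$ has operator norm at most one.

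We also need the norm of $\mathbf Z^{\mathsf T}$, the transpose in the matrix indices only. The entries of $\bar A_x^{\rm sym}$ commute up to $O(R^{-d})$ in norm, by (L1). Approximating $F_\rho$ by polynomials gives $\|A_x'^{\mathsf T}-A'_x\|\le\delta_R$. Hence $\|\mathbf Z^{\mathsf T}\|\le1+\delta_R$.

These two norm bounds show that, in the Fourier basis, all row and column sums of $\langle Z_{qq'}^*\circ Z_{qq'}\rangle$ are at most $(1+\delta_R)^2$. Consequently
$$|||b\mathbf A'b|||^2=\frac1V\sum_{q,q'}\frac{\langle Z_{qq'}^*\circ Z_{qq'}\rangle}{\varepsilon(q)\varepsilon(q')}\le(1+\delta_R)^2\,I,$$
where we used $2\varepsilon(q)^{-1}\varepsilon(q')^{-1}\le\varepsilon(q)^{-2}+\varepsilon(q')^{-2}$. Combine this with (3.4) and let $R\to\infty$. ∎

### 3.3 Proof of Main Result (1)

For $d=3,4$, along the sequence above,
$$\int\varepsilon^{-3/2}dq=o(I),\qquad \int\varepsilon^{-1}dq=O(1),\qquad hI^2=O(1).$$
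Lemmas 2 and 4, inserted in (2.4), give
$$\chi_{\Lambda_i}(h_i)\ \ge\ (1-o(1))\,\beta\,\frac{m^2I^2}{2\beta^2I}=(1-o(1))\,\frac{Tm^2}2\,I .$$

Any sequence violating the claimed bound would have a subsequence of this kind. Since $\hat q^2\le q^2$, the bound on $\chi$ follows.

Finally, the integral in Main Result (1) is asymptotic to
$$\frac1{8\pi\rho^{3/2}\sqrt{mh}}\quad(d=3),\qquad \frac{\log(1/h)}{16\pi^2\rho^2}\quad(d=4).$$
The bounds on $m(h)-m$ follow from (1.1). ∎

## 4. The ground state

At $T=0$ the operator $\lambda_x$ is no longer controlled by locality. We use instead a local rotation whose angle is the smeared transverse field itself.

### 4.1 A field dependent rotation

In this section we redefine
$$\varepsilon=\hat q^2+h,\qquad \hat a=\varepsilon^{-1}\,\mathbf 1_{0<|q|\le k_0},\qquad a_0=\int\hat a\,dq,\qquad I=\int\varepsilon^{-3/2}dq .$$
The kernel $a$ is real and even, and $|a(x)|\le a_0$.

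We take $h$ small and then $\Lambda$ large. In this regime $I\asymp h^{-1/2}$ for $d=2$ and $I\asymp\log(1/h)$ for $d=3$. In both cases $a_0^2\le I$. We write $|U|=\langle U^2\rangle^{1/2}$ for self-adjoint $U$.

Set
$$v=a*n,\qquad G=\sum_x\eta_x\circ v_x,\qquad X=\int\hat a\,S_\eta\,dq .$$
Hypothesis (C) gives $|v_x|^2\le CI$.

The Ward identity $i\langle[n(q)^*,\eta(q)]\rangle=Vm_\Lambda$ and the Schwarz inequality give $4S_nS_\eta\ge m_\Lambda^2$. This is the uncertainty bound of Pitaevskii and Stringari [26]. Together with (C) and (1.1), it implies
$$X\ge cI. \tag{4.1}$$

The vertex is again fixed by the symmetry:
$$V^{-1}\langle i[G,M]\rangle=-X+\langle i[\eta_0,\sigma_0]\circ v_0\rangle=-X+O(\sqrt I). \tag{4.2}$$

Use the state $\langle e^{isG}\,\cdot\,e^{-isG}\rangle$ as a trial state at field $h+\delta$. Expanding to second order in $s,\delta$ and optimizing over $s$ gives Bogoliubov's inequality,
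$$V\chi_\Lambda\ \ge\ \frac{\langle i[G,M]\rangle^2}{Q(G)}. \tag{4.3}$$
The task is to prove that $Q(G)\le CV(I+X)$.

### 4.2 The correction terms

We estimate a whole family of operators containing $G$, because the estimate closes only on this family. Let $O$ be $\sigma$ or $\eta$, and let $O'=i[n,O]$, which is $-\eta$ or $\sigma$. For real $f$ with $|f|\le1$, put
$$B_{O,f}=\sum_xf_x\,O_x\circ v_x,\qquad Q_O(k)=V^{-1}\sum_{f=\cos kx,\ \sin kx}Q(B_{O,f}).$$
Then $Q_O$ is nonnegative and even, and $Q(G)=VQ_\eta(0)$.

**Lemma 5.** *For all $k$,*
$$Q_O(k)\le C\Big[I+(\hat a*S_O)(k)+\int\hat a(p-k)\,Q_{O'}(p)^{1/2}\,dp\Big].$$

*Proof.* Fix $f$, and write
$$B=B_{O,f},\qquad u=a*(fO),\qquad \tilde v=fv,\qquad \delta=i[B,\cdot\,].$$
For any $Z$,
$$\delta Z=\sum_z\big(\tilde v_z\circ i[O_z,Z]+u_z\circ\partial_zZ\big). \tag{4.4}$$
In particular $\delta n_x=-\tilde v_x\circ O'_x$ and $\delta O_x=u_x\circ O'_x$. Since $Q(B)=-\langle\delta\dot B\rangle$, the Leibniz rule gives
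$$-Q(B)=\sum_x\big\langle u_x\circ\delta\dot n_x+\tilde v_x\circ\delta\dot O_x+\dot{\tilde v}_x\circ(u_x\circ O'_x)-\dot u_x\circ(\tilde v_x\circ O'_x)\big\rangle. \tag{4.5}$$

Let $W$ be one of $u_x,\nabla_\mu u_x,\tilde v_x$, and let $Z$ be self-adjoint with support of bounded size. Then $\|[W,Z]\|\le Ca_0\|Z\|$. Writing $W\circ Z=ZW+\frac12[W,Z]$, we get
$$|\langle U\circ(W\circ Z)\rangle|\le C\,|U|\,(|W|+a_0)\,\|Z\|. \tag{4.6}$$
Call a quantity *harmless* if its absolute value is at most $C\mathcal N$, where
$$\mathcal N=\sum_x\Big(|\tilde v_x|^2+\sum_\mu|\nabla_\mu u_x|^2+h|u_x|^2+a_0^2\Big).$$

*First term of (4.5).* We have $\dot n_y=-\sum_x\partial_y\phi_x-h\eta_y$. The part containing $h$ is harmless by (4.4) and (4.6).

For the rest, $\sum_y\partial_y\phi_x=0$ allows us to replace the outer factor $u_y$ by $u_y-u_x$. Since $\partial_y\phi_x$ is neutral, we may also replace $u_z$ by $u_z-u_x$ in (4.4). Only $y,z$ within a bounded distance of $x$ contribute. By (4.6), the whole term is harmless.

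*Second term.* In (4.4) write $u_z=u_x+(u_z-u_x)$, and use
$$\partial(1)\dot O_x=\dot O'_x+ih[\eta_x,O_x].$$
Up to a harmless quantity, the term equals $\sum_x\langle\tilde v_x\circ(u_x\circ\dot O'_x)\rangle$.

*Combination with the third term.* The expectation of the time derivative of $\tilde v_x\circ(u_x\circ O'_x)$ vanishes. Hence the second and third terms add up to $-\sum_x\langle\tilde v_x\circ(\dot u_x\circ O'_x)\rangle$, plus a harmless quantity. Moreover
$$\tilde v_x\circ(\dot u_x\circ O'_x)-\dot u_x\circ(\tilde v_x\circ O'_x)=\tfrac14\big[[\tilde v_x,\dot u_x],O'_x\big].$$
The right side has norm at most $Ca_0^2$, since only sites near $x$ contribute. We conclude that
$$Q(B)\le C\mathcal N+2\sum_x\langle\dot u_x\circ(\tilde v_x\circ O'_x)\rangle. \tag{4.7}$$

Now sum over $f=\cos kx,\sin kx$. The two quantities $\mathcal N$ add up to at most $CV[I+(\hat a*S_O)(k)]$.

Let $\hat a_k(p)=\frac12(\hat a(p-k)+\hat a(p+k))$ and $O(g)=\sum_xg_xO_x$. The sums in (4.7) add up to
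$$\int dp\ \hat a_k(p)\sum_{g=\cos px,\ \sin px}\big\langle\dot O(g)\circ B_{O',g}\big\rangle .$$

In a ground state of energy $E$, the Schwarz inequality for the positive operator $H-E$ gives
$$|\langle\dot U\circ W\rangle|\le\tfrac12\,Q(U)^{1/2}Q(W)^{1/2}$$
for self-adjoint $U,W$. Locality gives $Q(O(g))\le CV$. Since $\hat a$ and $Q_{O'}$ are even, the lemma follows. ∎

### 4.3 Proof of Main Result (2)

Let
$$\mathcal T=\max_{k,O}\int\hat a(p-k)\,Q_O(p)^{1/2}\,dp ,$$
which is finite in finite volume.

Hölder's inequality gives $\int\varepsilon(p-k)^{-1/2}\varepsilon(p-k')^{-1}dp\le I$ for all $k,k'$. Also $\int S_O\,dq\le C$. Therefore
$$\int\hat a(p-k)\,(\hat a*S_O)(p)^{1/2}\,dp\le I^{1/2}\Big(\int\varepsilon(p-k)^{-1/2}(\hat a*S_O)(p)\,dp\Big)^{1/2}\le CI .$$

Take square roots in Lemma 5 and integrate against $\hat a(p-k)$. This gives
$$\mathcal T\le Ca_0(I+\mathcal T)^{1/2}+CI .$$
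Since $a_0^2\le I$, it follows that $\mathcal T\le CI$.

Lemma 5 with $O=\eta$ and $k=0$ now yields $Q(G)\le CV(I+X)$. By (4.1)–(4.3),
$$\chi_\Lambda\ \ge\ \frac{(X-C\sqrt I)^2}{C(I+X)}\ \ge\ cI$$
for small $h$ and large $\Lambda$. Together with (1.1), this proves the result. ∎

## 5. Conclusions

### Summary

At positive temperature in three and four dimensions, breaking a $U(1)$ symmetry forces the longitudinal susceptibility to diverge. This holds for every model of the class considered and throughout its ordered phase. The same holds for ground states in two and three dimensions under (C). In both cases the Ward identities fix the vertex, and no correction term is large enough to cancel the bubble.

### Outlook

**1.** Matching upper bounds remain open. They would require control of the fluctuations of the modulus of the order parameter, which our argument never needs.

**2.** We used one generator. The Heisenberg models have two broken generators, and their predicted amplitude is twice that of Main Result (1). We have also not proved that $\rho_*$ equals the helicity modulus.

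**3.** We have not verified (C) at the XY point $\Delta=0$. For that model Main Result (2) remains conditional.

## Appendix A. Proof of Lemma 1

Duhamel's formula and the invariance of $\omega$ give
$$j^{\mu\nu}(t)=\omega(\partial^\mu\partial^\nu\phi_0)+\int_0^tK^{\mu\nu}(u)\,du,\qquad K^{\mu\nu}(u)=\sum_x\omega\big(i[J^\mu_x,\tau^0_uJ^\nu_0]\big).$$
The first term is symmetric, and $K^{\mu\nu}(u)=-K^{\nu\mu}(-u)$. Hence $j^{\mu\nu}(t)=j^{\nu\mu}(-t)$. Since $\gamma*k$ is even, $\varrho_s$ is symmetric. It is real because it is the expectation of self-adjoint operators.

For real finitely supported $g$, put $N_g=\sum g_xn_x$ and write $\omega(N_g\tau^0_tN_g)=\int e^{iEt}d\mu(E)$. The KMS condition gives, at $h=0$,
$$\omega\big(\partial(g)\,\tau^0_t\,\partial(g)H\big)=\int E(1-e^{-\beta E})\,e^{iEt}\,d\mu(E).$$
This is a function of positive type.

Take $g_x=R^{1-d/2}\psi(x/R)$ with $\psi\in C_c^\infty(\mathbb R^d)$. By (L3), the left side converges to $\int\nabla\psi\cdot j(t)\nabla\psi$ as $R\to\infty$. Rapidly oscillating $\psi$ make $\int\nabla\psi\otimes\nabla\psi$ approach any given $\xi\otimes\xi$.

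Thus $\xi\cdot j(t)\xi$ is the Fourier transform of a positive measure $\nu_{\omega,\xi}$. Its mass is $\xi\cdot j(0)\xi\le C|\xi|^2$, and its time average converges to $\nu_{\omega,\xi}(\{0\})$. Moreover
$$\xi\cdot\varrho_s(\omega)\xi=\int\hat\gamma\,\hat k\;d\nu_{\omega,\xi}\ \downarrow\ \nu_{\omega,\xi}(\{0\})\qquad(s\to\infty).$$

The left side is continuous on the compact set $\mathcal P\times\{|\xi|=1\}$. If $\rho>\rho_*$, the closed sets where it is at least $\rho$ decrease to the empty set. One of them is therefore empty. ∎

## Appendix B. Verification of (C)

Let $\chi_n(q)$ be the static density response, that is, $\beta/V$ times the Duhamel two point function of $n(q)$. Let
$$Q_n(q)=V^{-1}\langle[n(q)^*,[H,n(q)]]\rangle .$$

The spectral representation, the bound $x\coth x\le1+|x|$ and the Schwarz inequality give
$$S_n(q)\le T\chi_n(q)+\tfrac12\sqrt{\chi_n(q)\,Q_n(q)} .$$
By (1.2) and (L3), $Q_n(q)\le C(q^2+h)$. A bound on $\chi_n(q)$ for small $q$, uniform in $T,h,\Lambda$, therefore implies (C) as $T\to0$.

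Consider (i) with $-1\le\Delta<0$. Rotate the odd sublattice by the angle $\pi$ about the first axis. The bond term becomes
$$-\big(S^1_xS^1_y+(iS^2_x)(iS^2_y)+|\Delta|S^3_xS^3_y\big),$$
and the field term is unchanged.

The matrices $S^1,iS^2,S^3$ are real. Gaussian domination [9, §§4, 6], which allows real on-site terms, then bounds the response of the rotated $S^3$ at momentum $q$ by $(|\Delta|\hat q^2)^{-1}$. Undoing the rotation shifts $q$ by $(\pi,\dots,\pi)$. Hence, for all $T>0$ and all $h$,
$$\chi_n(q)\le\Big(2|\Delta|\sum_\mu(1+\cos q_\mu)\Big)^{-1}.$$
This is bounded near $q=0$, which proves (C). ∎
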